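# Small-disk asymptotics for the zeta functions of the Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract -** We study the periodic orbit zeta functions of the Sinai billiard with weights $|\Lambda|^\tau$, $0<\tau<1$, when the disk radius $R$ is small. Dahlqvist approximated them using a distribution of flight lengths, without an error estimate. We continue the exact functions, with all pruning included, beyond their region of convergence, and prove that they agree with an explicit determinant up to a power of $R$. Near the origin the determinant tends to an infinite product, whose first factor is Dahlqvist's approximation with a corrected constant. This gives the asymptotics of the generalized entropies; the entropy barrier is asymptotic to $1.49\ldots R^{1/3}$. The Gutzwiller-Voros zeta function is shown to have zeros below the real axis in every one-dimensional symmetry class. As $R\to0$ these zeros accumulate at every real wave number.

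## 1 Introduction - What does a probabilistic zeta function miss?

Where are the zeros of the semiclassical zeta function of a bound chaotic billiard? They are meant to approximate the quantum levels, but the question is hard to answer with certainty. The product over periodic orbits converges only far from the real axis, and the symbolic dynamics that might continue it obeys infinitely many pruning rules.

For the Sinai billiard, Dahlqvist [1,2] proposed to replace the orbits by probabilities, following Baladi, Eckmann and Ruelle [3]. His *BER approximation* treats the flights between disk bounces as independent. It predicts the generalized entropies $h(\tau)$, and a semiclassical zero below the real axis in the symmetric subspace. Finding corrections to it is posed as a problem in [1], and its lack of an error term is stressed in [4].

Rigorous small-disk results exist at the two ends of the range of $\tau$. The topological entropy ($\tau=1$) has a limit as $R\to0$ [5]. The expansion of the Lyapunov exponent (the slope at $\tau=0$), derived in [6], was proved in [7]. For intermediate $\tau$ there is a thermodynamic formalism for billiard maps with finite horizon [8], and a kinetic calculation for random scatterers [9]. Zeta functions have been continued for open billiards without pruning [10]. A recent trace formula for closed billiards treats orbits with one grazing point [11].

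The work closest to ours in method is Ikawa's [12]. He located singularities of the zeta function of finitely many small balls by perturbing a finite matrix. Here the alphabet is infinite, the relevant flights grow longer as $R\to0$, and pruning cannot be avoided.

We prove three results, which to our knowledge are new.

- The exact zeta function is an explicit determinant, up to an error $O(R^\delta)$ (Theorem 1).
- Near the origin it tends to an infinite product over angular modes. The BER approximation is one factor of this product (Theorem 2).
- The semiclassical zeta function has zeros at distance of order $R^{1/2}$ below a dense set of real wave numbers (Theorem 3).

All three concern small $R$ and bounded wave number.

## 2 Three zeta functions

Throughout, $0<\tau<1$ and $\beta=1-\tau$. We write $s=ik$ and $\sigma=\mathrm{Re}\,s$, so that the lower half of the $k$ plane is $\sigma>0$. The radius $R$ is always sufficiently small, and constants $c,C$ do not depend on it.

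### 2.1 The exact zeta function

Unfold the billiard to disks centred on $\mathbb Z^2$. A *bounce* is a non-tangential reflection off a disk. A trajectory may touch other disks tangentially, and this does not deflect it. The *flight* from bounce $j$ to bounce $j+1$ is labelled by the lattice vector $q_j$ between the two centres, with polar angle $\psi_j$. The neutral orbits have no bounces and do not enter.

Fix the following data:

- a group $G$, either trivial or $C_{4v}$, and a one-dimensional character $\rho$ of $G$;
- a sign function $\chi(q)=\varepsilon$ or $\chi(q)=\varepsilon(-1)^{n_x+n_y}$, where $q=(n_x,n_y)$ and $\varepsilon=\pm1$;
- an exponent $\omega\in\{0,1,2\}$.

Let $\mathrm{Per}(n,g)$ be the set of trajectories with a distinguished bounce and with $q_{j+n}=gq_j$ for all $j$, taken modulo lattice translations. Let $l$ be the length of $n$ flights, and $\Lambda$ the expanding eigenvalue of the return map composed with $g^{-1}$. Define

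$$
\log Z(s)=-\sum_{n\ge1}\frac1{n|G|}\sum_{g\in G}\rho(g)\sum_{\mathrm{Per}(n,g)}
\frac{\chi(q_1)\cdots\chi(q_n)\,e^{-sl}}{|\Lambda|^{\beta}(1-\Lambda^{-1})^{\omega}} . \tag{1}
$$

For trivial $G$ this is the usual product over prime cycles on the torus. For $C_{4v}$ it is the symmetry-reduced product [13]. The choice $\omega=2$ gives the weighted zeta functions of [1], and $\omega=1$, $\tau=1/2$ gives the Gutzwiller-Voros function.

For $\chi=\rho=1$, the abscissa of convergence of (1) is the generalized entropy, or pressure, $h(\tau)$.

### 2.2 The BER approximation

The approximation is $\hat Z=1-\int e^{-s\Delta}p_\tau(\Delta)\,d\Delta$. For $\Delta<1/2R$, ref. [1] takes

$$
p_\tau(\Delta)=\frac43\,\frac{\Gamma(1-\tau/2)^2}{\Gamma(2-\tau)}R^{1-\tau}\Delta^\tau .
$$

The factor $4/3$ comes from an estimate of the density of primitive lattice vectors and a renormalization. With the true density $6/\pi^2$, the same calculation gives $12/\pi^2$ instead. If the cutoff at $1/2R$ is ignored, one gets $\hat Z=1-(h_0/s)^{1+\tau}$ with

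$$
h_0=\left(\frac{12}{\pi^2}\,\frac{\Gamma(1+\tau)\,\Gamma(1-\tau/2)^2}{\Gamma(2-\tau)}\,R^{1-\tau}\right)^{1/(1+\tau)} . \tag{2}
$$

### 2.3 A determinant over directions

To leading order, the stability of a bounce depends on the angle between the two adjacent flights. We keep this dependence through the kernel $K(\psi)=|\sin(\psi/2)|^\beta$. Its Fourier coefficients are $\bar K\kappa_m$, where

$$
\bar K=\frac{\Gamma(1+\beta)}{2^\beta\,\Gamma(1+\beta/2)^2},\qquad
\kappa_m=\prod_{i=1}^{|m|}\frac{i-1-\beta/2}{i+\beta/2}. \tag{3}
$$

Thus $\kappa_0=1$. For $m\ne0$ we have $\kappa_m<0$, and $|\kappa_m|\asymp|m|^{-1-\beta}$ decreases strictly with $|m|$.

In $\ell^2(\mathbb Z)$ put $e_\psi=(|\bar K\kappa_m|^{1/2}e^{-im\psi})_m$ and $J=\mathrm{diag}(\mathrm{sgn}\,\kappa_m)$. Then $\langle e_\psi,Je_{\psi'}\rangle=K(\psi-\psi')$. The group acts by unitaries $U_ge_\psi=e_{g\psi}$, which commute with $J$. Let $P=|G|^{-1}\sum_g\rho(g)U_g$.

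For a $G$-invariant complex measure $\nu$ on the circle, with $\hat\nu(m)=\int e^{-im\psi}d\nu$, define

$$
T_\nu=J\int|e_\psi\rangle\langle e_\psi|\,d\nu,\qquad
\mathcal D(\nu)=\det(1-PT_\nu),\qquad
\|\nu\|^2=\sum_m\frac{|\hat\nu(m)|^2}{(1+|m|)^{1+\beta}} .
$$

The operator $T_\nu$ is of trace class. We need two bounds on it.

- Since $\sum_{m'}|\kappa_{m+m'}\kappa_{m'}|\le C(1+|m|)^{-1-\beta}$, its Hilbert-Schmidt norm is at most $C\|\nu\|$.
- The trace of $U_gT_\nu$ is $\int K(g\psi-\psi)d\nu$. For a rotation this is a multiple of $\hat\nu(0)$. For a reflection it is bounded by $C\sum_m|\kappa_m\hat\nu(2m)|\le C\|\nu\|$.

Now $\det(1-T)=e^{-\mathrm{tr}\,T}\det_2(1-T)$, and $\det_2$ is Lipschitz on bounded sets of Hilbert-Schmidt operators [14, Ch. 9]. So if $\|\nu\|$, $\|\nu'\|$ and the trace norm $\|E\|_1$ are at most $M$, then

$$
|\det(1-PT_\nu-PE)-\mathcal D(\nu')|\le C_M(\|\nu-\nu'\|+\|E\|_1). \tag{4}
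$$

The measure relevant to the billiard is

$$
\nu_s=\sum_{q\ \mathrm{primitive}}w(q)\,\delta_{\psi(q)},\qquad
w(q)=\chi(q)\Big(\frac R{2|q|}\Big)^{\beta}e^{-s|q|}.
$$

**Theorem 1.** *Fix $S>1$. There are $a\in(\frac{1-\tau}{1+\tau},1)$ and $\delta>0$ such that, for small $R$, the function $Z$ continues analytically to*

$$\Omega=\{s:\ \sigma>R^a,\ |s|<S\}.$$

*At every $s\in\Omega$ with $\|\nu_s\|\le M$,*

$$|Z(s)-\mathcal D(\nu_s)|\le C_MR^\delta .$$

*For $\tau=1/2$ one may take $a=0.51$.*

The proof occupies sections 3.1 to 3.4.

## 3 The small disk - Classical considerations

### 3.1 Orbits in terms of impact parameters

Let $b_j\in(-R,R)$ be the impact parameter of bounce $j$, positive when the centre lies to the right of the trajectory. Flight $j$ has direction $\psi_j+\vartheta_j$, where

$$\vartheta_j=\arcsin\frac{b_{j+1}-b_j}{|q_j|}.$$

The vector $q_j$ is primitive. Otherwise the flight would cross an intermediate disk, whose impact parameter is a convex combination of $b_j$ and $b_{j+1}$.

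Bounce $j$ turns the trajectory by $\Theta=2\arccos(b_j/R)\in(0,2\pi)$. Since $b_{j\pm1}-b_j\le R-b_j\le R\Theta^2/8$, we have $\vartheta_j-\vartheta_{j-1}<\Theta$. In the same way $\vartheta_j-\vartheta_{j-1}>\Theta-2\pi$.

Hence $\Theta-\vartheta_j+\vartheta_{j-1}$ lies in $(0,2\pi)$, and it equals the angle $\gamma_j$ from $q_{j-1}$ to $q_j$. In particular $q_j\ne q_{j-1}$. So every trajectory solves

$$
b_j=R\cos\tfrac12[\Theta_j],\qquad \Theta_j=\gamma_j+\vartheta_j-\vartheta_{j-1}, \tag{5}
$$

where $[x]$ is the point of $[0,2\pi]$ nearest to $x$. Put $c_j=\sin\frac12[\Theta_j]$, the cosine of the angle of incidence.

A *word* is a sequence of primitive vectors with no two neighbours equal. The system (5) makes sense for every word, and it is a contraction in the supremum norm on $|b_j|\le R$. A bi-infinite word therefore has exactly one solution.

A *window* $[A,B]$ consists of the flights $A,\dots,B$. For given boundary values $b_A,b_{B+1}\in[-R,R]$, equations (5) at its interior bounces $A<j\le B$ also have exactly one solution.

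**Lemma 1.** *On a window, $b_i=\phi_i(b_{i+1})$ for $A\le i\le B$. The function $\phi_i$ depends only on $b_A,q_A,\dots,q_i$. It is non-increasing, with Lipschitz constant at most $R/|q_i|$.*

*Proof.* The function $\phi_A$ is constant. Insert $b_{i-1}=\phi_{i-1}(b_i)$ into (5) at bounce $i$. The right side is Lipschitz in $b_i$ with constant $O(R)$. It is non-increasing in $b_{i+1}$, with Lipschitz constant $(1+O(R))R/2|q_i|$. The claim follows for its fixed point. ∎

Thus a change of $b_{B+1}$ produces changes

$$
|\delta b_j|\le2R\prod_{i=j}^B\frac R{|q_i|},\qquad
|\delta\Theta_j|\le C\prod_{i=j}^B\frac R{|q_i|}. \tag{6}
$$

Time reversal gives the corresponding statements for $b_A$.

Next we compute the weights. Let $d_j=|q_j|\cos\vartheta_j$. A periodic trajectory has length $l=\sum_j(d_j-2Rc_j)$. Linearizing (5) gives

$$
\frac{\delta b_{j+1}-\delta b_j}{d_j}-\frac{\delta b_j-\delta b_{j-1}}{d_{j-1}}=-\frac{2\,\delta b_j}{Rc_j}.
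$$

The decaying solution is $\delta b_j=-r_j\,\delta b_{j-1}$, where

$$
r_j=\frac{Rc_j}{2d_{j-1}D_j},\qquad
D_j=1-\frac{Rc_j}2\Big(\frac1{d_{j-1}}+\frac{1+r_{j+1}}{d_j}\Big). \tag{7}
$$

For every word, (7) is a contraction on $0\le r_j\le R$. Since the dynamics preserves area, $|\Lambda|^{-1}=\prod_jr_j$. For $\omega=0$ the summand of (1) is therefore

$$
\prod_{j=1}^nw(q_j)\,c_j^\beta\,H_j,\qquad
H_j=\Big(\frac{|q_j|}{d_jD_j}\Big)^\beta e^{s(|q_j|-d_j+2Rc_j)} . \tag{8}
$$

We have $r_j\le CR/|q_{j-1}|$, and flight $j$ has length at least $|q_j|/2$. So (1) converges absolutely for $\sigma\ge M_0h_0$, with $M_0$ independent of $R$.

### 3.2 Pruning

A solution of (5) with all $c_j>0$ obeys the law of reflection. Words with some $c_j=0$ already have weight zero in (8). It remains to remove flights that cross another disk.

An *obstacle* of the flight $q$ is a lattice point $p\ne0,q$ at distance less than $2R$ from the segment $[0,q]$. No other disk can be crossed, and there are at most $C|q|$ obstacles. Write $p=p_\parallel q+p_\perp q^\perp/|q|$, where $q^\perp$ is $q$ rotated by $\pi/2$. Then

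$$
1/|q|\le|p_\perp|<2R,\qquad p_\parallel|q|\ge0.9,\qquad(1-p_\parallel)|q|\ge0.9 .
$$

In particular, only flights with $|q|>1/2R$ have obstacles.

The impact parameter of flight $j$ with respect to $p$ is $(1-p_\parallel)b_j+p_\parallel b_{j+1}-p_\perp\cos\vartheta_j$. The flight therefore clears the obstacle exactly when

$$
u:=|p_\perp|\cos\vartheta_j-R-\mathrm{sgn}(p_\perp)\big((1-p_\parallel)b_j+p_\parallel b_{j+1}\big)\ \ge\ 0 .
$$

Both partial derivatives of $u$ have modulus between $1/2|q_j|$ and $2$. By Lemma 1, $u$ is then strictly monotone in $b_{j+1}$ along the curve $b_j=\phi_j(b_{j+1})$. It follows that on a window $u$ is monotone in each boundary value separately. Its extremes are attained at corners of the square $[-R,R]^2$.

Call a window *forbidden* if some obstacle of one of its flights has $u<0$ for all boundary values. A window containing a forbidden one is forbidden. By (6), a bi-infinite word clears all obstacles exactly when it has no forbidden window.

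The next two lemmas show that minimal forbidden windows are scarce, because each half nearly determines the other. They are a quantitative form of the pruning front picture [15].

Fix an obstacle of flight $j$. A window $[A,B]\ni j$ is *forward sensitive* if, for one of the values $b_A=\pm R$, the function $u$ takes both negative and non-negative values as $b_{B+1}$ varies. *Backward sensitive* is defined by time reversal.

**Lemma 2.** *Let $[A,B]$ be forward sensitive and $j<i\le B$. Then $q_i$ lies within $2R$ of a line through the origin that is determined by $q_A,\dots,q_{i-1}$, the obstacle and the sign of $b_A$.*

*Proof.* Choose $b_{B+1}$ at which $u=0$ and which is a limit of values with $u<0$.

Suppose $\Theta_i\notin[0,2\pi]$ for some $j<i\le B$. Then $b_i$ is constant for nearby $b_{B+1}$. By Lemma 1 so are $b_{j+1}$, $b_j$ and $u$, a contradiction. Hence $\Theta_i=2\arccos(b_i/R)$ for all these $i$.

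By strict monotonicity, the equations $u=0$ and $b_j=\phi_j(b_{j+1})$ determine $b_j$ and $b_{j+1}$. They therefore determine the direction of flight $j$, and then that of flight $j+1$. The vector $q_{j+1}$ lies at distance $|b_{j+2}-b_{j+1}|\le2R$ from the line in this direction. Once $q_{j+1}$ is given, $b_{j+2}$ is determined, and we repeat. ∎

Call $[A,B]$ *critical* if there is an obstacle of a flight $j\in[A,B]$, the *mark*, such that

- $[A,B-1]$ is forward sensitive, or $j=B$; and
- $[A+1,B]$ is backward sensitive, or $j=A$.

**Lemma 3.** *(i) A minimal forbidden window is critical. (ii) If a bi-infinite word has a forbidden window, but none with at most $n$ flights, then it has a critical window with exactly $n$ flights.*

*Proof.* (i) Take the obstacle that forbids $[A,B]$, and suppose $j<B$. The window $[A,B-1]$ is not forbidden, so $u\ge0$ at one of its corners. Keep this value of $b_A$. Any solution on $[A,B]$ restricts to a solution on $[A,B-1]$ with $u<0$. So $[A,B-1]$ is forward sensitive. The other condition is symmetric.

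(ii) Take an obstacle, of flight $j$, with $u<0$ on the bi-infinite solution. On any window of $n-1$ flights containing $j$, we have $u\ge0$ at some corner $(x,y)$ and $u<0$ at some corner $(x',y')$. According to the sign of $u$ at $(x,y')$, the window is forward or backward sensitive.

Let $A\in[j-n+2,j]$ be the largest index for which $[A,A+n-2]$ is forward sensitive. If there is none, let $A=j-n+1$. Then $[A,A+n-1]$ is critical. ∎

### 3.3 Expansion of the weights

Let $N=R^{-a'}$, where $\beta/(2-\beta)<a<a'<1$ will be fixed below. A flight is *short* if $|q|\le N$ and *long* otherwise. Flights with obstacles are long. Put

$$
\xi=\tfrac12\beta(1-\beta),\qquad
\lambda_1=(RN^{1-\beta+2\xi})^{1/3},\qquad
\lambda_0=\lambda_1N^{-\xi}.
$$

Then

$$
R\le\lambda_0^3,\qquad \lambda_1\le(RN)^{1/3},\qquad \lambda_0^2\lambda_1=RN^{1-\beta}. \tag{9}
$$

With a large constant $C_1$, define

$$\lambda(q)=C_1\big(\lambda_1|q|^{-\xi}+(R/|q|)^{\beta/2}\big)$$

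for short $q$, and $\lambda(q)=1$ for long $q$. For small $R$ we have $C_1\lambda_0\le\lambda(q)\le1$.

**Lemma 4.** *For $s\in\Omega$ and every bi-infinite word,*

$$
c_j^\beta=K(\gamma_j)+\sum_If_{j,I},\qquad H_j=1+\sum_If'_{j,I},
$$

*where $I$ runs over the windows containing flights $j-1$ and $j$. The terms depend only on the flights in $I$, are $G$-invariant and analytic in $s$, and satisfy*

$$
|f_{j,I}|,\ |f'_{j,I}|\le Y_j\,4^{-|I|}\prod_{i\in I}\lambda(q_i).
$$

*Here $Y_j=1$ if flights $j-1$ and $j$ are both short, and $Y_j=R^{-1}$ otherwise.*

*Proof.* We compute on windows with zero boundary values and telescope. Factors $C^{|I|}$ are absorbed by the choice of $C_1$.

*The factor $H_j$.* Let $H^{(m)}$ be its value on $[j-m,j+m-1]$, with $r_{j+m}=0$, and let $H^{(0)}=1$. Clearly $H^{(1)}-1=O(R)$. For $m\ge2$, passing from $m-1$ to $m$ gives, by (6),

$$
|\delta b_i|\le CR^{m-|i-j|},\qquad|\delta c_i|\le CR^{m-1-|i-j|}
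$$

on the smaller window. Downward induction in (7) then gives $|\delta r_i|\le CR^{m-(i-j)}$ for $i>j$. The derivatives of $H_j$ with respect to $b_{j-1},b_j,b_{j+1},c_j,r_{j+1}$ are $O(R)$. Hence $|H^{(m)}-H^{(m-1)}|\le CR^m\le C\lambda_0^{2m}$, as required for a window of $2m$ flights.

*The factor $c_j^\beta$, both flights short.* Write $q=q_{j-1}$ and $q'=q_j$. Let $x_m$ be $\vartheta_j$ computed on $[j-m,j+m]$, and let $y_m$ be $\vartheta_{j-1}$ computed on $[j-1-m,j-1+m]$. Then $x_0=y_0=0$, and (6) gives

$$|x_m-x_{m-1}|\le CR^m/|q'|,\qquad|y_m-y_{m-1}|\le CR^m/|q| .$$

The angle $\gamma_j$ is at least $1/|q||q'|$ away from $0$ and $2\pi$, whereas $|x_m|+|y_m|\le CRN/|q||q'|$. On the relevant interval we therefore have

$$|K'|\le C(|q||q'|)^{1-\beta},\qquad|K''|\le C(|q||q'|)^{2-\beta}.$$

Put $F(x,y)=K(\gamma_j+x-y)$. We telescope with the following terms, using (9).

- $F(x_1,0)-F(0,0)$ involves 3 flights. It is at most $CRN^{1-\beta}|q'|^{-\beta}\le C\lambda_0^2\lambda_1|q'|^{-\xi}$. The term $F(0,y_1)-F(0,0)$ is symmetric.
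- $F(x_1,y_1)-F(x_1,0)-F(0,y_1)+F(0,0)$ involves 4 flights. It is at most $C(RN^{1-\beta})^2\le C\lambda_0^4$.
- $F(x_m,y_m)-F(x_{m-1},y_{m-1})$, for $m\ge2$, involves $2m+2$ flights. It is at most $CR^{m-1}\lambda_0^2\lambda_1(|q|^{-\xi}+|q'|^{-\xi})$, and $R^{m-1}\le\lambda_0^{2m-1}$.

Each of these has the stated bound.

*The factor $c_j^\beta$, one or both flights long.* Let $V(A,B)$ be $c_j^\beta$ computed on $[A,B]$, with $V=K(\gamma_j)$ if $A=j$ or $B=j-1$. Put

$$f_{j,[A,B]}=V(A,B)-V(A+1,B)-V(A,B-1)+V(A+1,B-1).$$

These terms sum to $c_j^\beta-K(\gamma_j)$. Since $c_j^\beta$ is $\beta$-Hölder in $\Theta_j$, (6) gives

$$
|f_{j,[A,B]}|\le C\min\Big(\prod_{i=j}^{B-1}\frac R{|q_i|},\prod_{i=A+1}^{j-1}\frac R{|q_i|}\Big)^\beta
\le C\prod_{A<i<B}\Big(\frac R{|q_i|}\Big)^{\beta/2}.
$$

Inserting the factors $\lambda$ for the two end flights costs at most $\lambda_0^{-2}\le R^{-1}$. ∎

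### 3.4 Summation over clusters

Let $v(q)=(R/|q|)^\beta e^{-\sigma|q|}$ for short $q$, and $v(q)=R^{-2}e^{-\sigma|q|}$ for long $q$. This majorizes $|w(q)|$ together with the factors $Y_j$ at the two ends of a long flight.

In $\Omega$ we have $\sigma N\ge R^{a-a'}$. So the sum of $v$ over long flights is smaller than any power of $R$, even after multiplication by a fixed power of $|q|$. With $\mathcal A=R^\beta N^{2-\beta}\ge1$,

$$
\sum_qv\le C\mathcal A,\qquad
\sum_qv\lambda\le C\mathcal A\big(\lambda_0+(R/N)^{\beta/2}\big),\qquad
\sum_{q\in\mathrm{strip}}v\le CR^\beta . \tag{10}
$$

In the last sum the strip is any one of those in Lemma 2. It contains at most two short primitive vectors, since two non-parallel ones would span an area at most $4RN<1$.

Put

$$\eta=\max\big\{\mathcal A\lambda_0,\ \mathcal A(R/N)^{\beta/2},\ (\mathcal AR^\beta)^{1/2},\ R\big\}.$$

At $a'=\beta/(2-\beta)$ we would have $\mathcal A=1$, and $\eta$ would be a positive power of $R$. So $\eta=R^\delta$ with $\delta>0$ for slightly larger $a'$, which we now fix. For $\beta=1/2$ the first three entries require $a'<20/39$, $a'<3/5$ and $a'<2/3$. Thus $a=0.51$ and $a'=0.511$ will do.

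For a sequence with $q_{j+n}=gq_j$, we view windows of at most $n$ flights as *arcs* of $\mathbb Z/n$.

**Lemma 5.** *Suppose that a set $\mathcal S\subset\mathbb Z/n$ and a family of arcs together cover $\mathbb Z/n$. Then*

$$\sum\ \prod_{i\in\mathbb Z/n}v(q_i)\prod_{i\in\mathcal S}\lambda(q_i)\le(C\eta)^n,$$

*where the sum is over all sequences of primitive vectors with $q_{j+n}=gq_j$ for which these arcs are critical.*

*Proof.* Discard arcs until none is superfluous. Then no arc contains another, and no flight lies in more than two arcs. If no arc is left, use (10) directly.

Fix the mark of each arc and the two signs of its boundary values. There are at most $\prod_I4|I|\le16^n$ choices. Call the marks and the end flights of arcs *special*. Let $\mathcal U$ be the set of flights that are neither special nor in $\mathcal S$.

Choose one arc $I_1$. Assign to each $i\in\mathcal U$ an arc containing it, taking $I_1$ whenever possible. By time reversal we may assume that at least half of $\mathcal U$ lies after the mark of its assigned arc.

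Choose the flights one at a time in cyclic order, beginning with the first flight of $I_1$. Choose each obstacle together with its mark. Since no other arc contains $I_1$, all flights preceding $i$ in its assigned arc are chosen before $q_i$. The contributions are as follows.

- A flight of $\mathcal U$ after its mark contributes $CR^\beta$, by Lemma 2 and (10). Any other flight of $\mathcal U$ contributes $C\mathcal A$. Together they give at most $(C\mathcal AR^\beta)^{|\mathcal U|/2}$.
- A non-special flight of $\mathcal S$ contributes $C\eta$.
- A mark is long and has at most $C|q|^2$ choices of obstacles, so it contributes less than any power of $R$. There are at most four end flights per mark, each contributing $C\mathcal A\le CR^{-2}$. The special flights together give at most $R$ each.

The product is at most $(C\eta)^n$. ∎

*Proof of Theorem 1.* The series (1) is a sum over all periodic words of the weight (8), times $(1-\Lambda^{-1})^{-\omega}$, times the indicator that no window is forbidden. We make two simplifications.

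First we set $\omega=0$. Since $|\Lambda|^{-1}\le R^n$, this changes $\log Z$ by at most $\sum_n(CR\mathcal A)^n=O(\eta)$.

Second, for period $n$, we replace the indicator by $\prod_I(1-\mathbf 1_I)$. Here $I$ runs over arcs, and $\mathbf 1_I$ indicates that $I$ is a minimal forbidden window. By Lemma 3(ii), the words affected have a critical arc of $n$ flights. By Lemma 5 the change is again $O(\eta)$.

Now multiply out this product and the expansions of Lemma 4. This combines the cluster method for forbidden words [16] with a Mayer expansion of the weights. Each term selects some minimal forbidden arcs and at most two further windows for each bounce.

A bounce is a *cut* if it is interior to no selected window. A cut carries just the factor $K(\gamma_j)$. The runs of flights between consecutive cuts are *clusters*. The weight of a term is the product of the factors at its cuts and the weights of its clusters, and each cluster weight depends only on the flights of that cluster.

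A cluster is *bare* if it is a single flight with no selected window; its weight is $w(q)$. In every other cluster, and in every term without cuts, the selected windows cover all flights. We bound these for $n$ flights.

- The selected forbidden windows are not nested. So they are determined by their sets of left and right ends and by one length, which leaves at most $8^n$ families. They are critical by Lemma 3(i).
- The windows from Lemma 4 supply $\prod_{i\in\mathcal S}\lambda(q_i)$, where $\mathcal S$ is their union, because $\lambda\le1$. The factors $4^{-|I|}$, summed over all selections, give $C^n$.

By Lemma 5 the total modulus is at most $(C\eta)^n$. For a cluster we apply the lemma to its periodic repetition. Hence the terms without cuts sum to $O(\eta)$. Moreover the operator

$$
E=\sum_{\text{non-bare clusters}}(\text{weight})\;J\,|e_{\psi_{\rm first}}\rangle\langle e_{\psi_{\rm last}}|
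$$

has $\|E\|_1=O(\eta)$ and commutes with $G$. The bare clusters give $T_{\nu_s}$ in the same way.

It remains to sum the terms with $p\ge1$ cuts. We may allow equal flights on the two sides of a cut, because $K(0)=0$. Moving the origin to a cut turns the factor $1/n$ into $1/p$. These terms therefore sum to $\frac1p\mathrm{tr}\,P(T_{\nu_s}+E)^p$.

For $s\in\Omega$ with $\sigma\ge1$ all the sums converge absolutely, and we obtain

$$
Z(s)=e^{F(s)}\det\big(1-PT_{\nu_s}-PE(s)\big),\qquad|F|+\|E\|_1\le CR^\delta . \tag{11}
$$

The series defining $F$ and $E$ converge uniformly throughout $\Omega$, so (11) provides the continuation. The estimate follows from (4). ∎

### 3.5 The limit $R\to0$ and the generalized entropies

Let $\bar\chi$ be the mean of $\chi$ over primitive vectors. It equals $\varepsilon$ for the constant sign and $-\varepsilon/3$ for the alternating one (Appendix, part A). The angular modes $\mathcal M$ in the range of $P$ are:

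| class | $\mathcal M$ |
|---|---|
| $G$ trivial | $\mathbb Z$ |
| $A_1$ | $0,4,8,\dots$ |
| $A_2$ | $4,8,12,\dots$ |
| $B_1$, $B_2$ | $2,6,10,\dots$ |

**Theorem 2.** *Locally uniformly in $\mathrm{Re}\,z>0$,*

$$
\lim_{R\to0}Z(h_0z)=\prod_{m\in\mathcal M}\Big(1-\frac{\bar\chi\,\kappa_m}{z^{1+\tau}}\Big). \tag{12}
$$

*Moreover $h(\tau)=h_0\,(1+o(1))$, with $h_0$ given by (2).*

*Proof.* By part A of the Appendix, $\nu_{h_0z}$ is locally bounded in the norm $\|\cdot\|$ and converges in it to

$$\frac{\bar\chi}{\bar Kz^{1+\tau}}\,\frac{d\psi}{2\pi}.$$

For this measure $T_\nu$ is diagonal, with entries $\bar\chi\kappa_mz^{-1-\tau}$. Since $h_0\gg R^a$, Theorem 1, (4) and Vitali's theorem give (12).

Now let $\chi=\rho=1$. In the right half-plane $|\arg z^{1+\tau}|<\pi$, so the product has only the simple zero $z=1$. By Hurwitz's theorem, $Z$ has a simple zero at $h_0(1+o(1))$ and no larger zero up to $M_0h_0$. This zero is real because $Z$ is real on the real $s$ axis. Beyond $M_0h_0$ the series (1) converges.

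All terms of (1) have the same sign. By Landau's theorem its abscissa of convergence is a singularity of $\log Z$, so it is this zero. ∎

The factor $m=0$ in (12) is the BER function of section 2.2. So the approximation gives the correct leading zero once the constant is corrected. The crude formula of [1] is too large by the factor $(\pi^2/9)^{1/(1+\tau)}$ in the limit. The other factors do not tend to $1$, and they are the leading correction asked for in [1].

## 4 The small disk - Semiclassical considerations

We now take $\tau=1/2$. By Theorem 2, the entropy barrier lies at

$$
h(1/2)\sim h_0=\Big(\frac{12\,\Gamma(3/4)^2}{\pi^2}\Big)^{2/3}R^{1/3}\approx1.49\,R^{1/3}.
$$

### 4.1 Zeros on the imaginary axis

In $\mathrm{Re}\,z>0$ the product (12) vanishes exactly at the points $z=(\bar\chi\kappa_m)^{2/3}$ with $\bar\chi\kappa_m>0$. For $G=C_{4v}$ these zeros are simple. Each attracts one zero of $Z$, which lies on the negative imaginary $k$ axis.

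The subspace treated in [1] is $A_1$, with $\chi=(-1)^{n_x+n_y+1}$. Here $\bar\chi=1/3$ and only $m=0$ contributes. The predicted zero therefore exists, and it lies at

$$k\sim-i\,3^{-2/3}h_0\approx-0.72\,i\,R^{1/3}.$$

Berry's triangle with Dirichlet conditions on all sides [17] is the class $A_2$ with $\chi=-1$. Here every mode contributes, and there are zeros at

$$k\sim-i\,|\kappa_m|^{2/3}h_0,\qquad m=4,8,12,\dots,\qquad|\kappa_4|=\tfrac{77}{3315}.$$

Their number is unbounded as $R\to0$. A single factor of BER type has at most one such zero.

### 4.2 Zeros along the real axis

Let $Q$ be even and squarefree, let $Q'>0$ be coprime to $Q$, and put $k_*=2\pi Q'/Q$. These numbers are dense in $(0,\infty)$. With $\mu$ the Möbius function, define

$$
\nu^*=\sum_{d\ge1}\frac{\mu(d)}{d^2}\sum_{n\in\mathbb Z^2,\ |n|=dQ'/Q}\delta_{\psi(n)} .
$$

The inner sum has $O(d^\epsilon)$ terms, so $\nu^*$ is a finite signed measure.

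**Theorem 3.** *Let $\tau=1/2$, with any choice of $G,\rho,\chi,\omega$. Locally uniformly in $\mathrm{Re}\,z>0$,*

$$
\lim_{R\to0}Z(ik_*+R^{1/2}z)=\mathcal D\Big(\varepsilon\sqrt{\pi/k_*}\;\frac{e^{-i\pi/4}}z\,\nu^*\Big). \tag{13}
$$

*There is an infinite sequence $t_1>t_2>\dots>0$ such that, for each $j$ and all small $R$, the function $Z$ has a zero at*

$$k=k_*+e^{-3\pi i/4}\,(t_j+o(1))\,R^{1/2}.$$

*Proof.* Part B of the Appendix shows that $\nu_s$ converges in norm to the measure in (13). Since $R^{1/2}\gg R^{0.51}$, Theorem 1 with $S>k_*+1$ and (4) give the limit.

Let $L$ be a prime, or a product of two distinct primes, all congruent to $1$ modulo $4$ and not dividing $QQ'$. There is a primitive vector of length $L$, and it lies on no symmetry axis. A multiple of it has length $dQ'/Q$ exactly when $QL$ divides $d$. So in its direction $\nu^*$ has an atom of mass

$$
\sum_{QL\,|\,d}\frac{\mu(d)}{d^2}=\frac{\mu(Q)\mu(L)}{(QL)^2}\prod_{p\,\nmid\,QL}(1-p^{-2}),
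$$

where the product is over primes. Thus $\nu^*$ has infinitely many $G$-orbits of atoms of each sign.

On the range of $P$, consider the compact self-adjoint operator $B=\varepsilon\int|e_\psi\rangle\langle e_\psi|\,d\nu^*$. Its quadratic form is $\varepsilon\int|\langle e_\psi,f\rangle|^2d\nu^*$. Every smooth function of symmetry type $\rho$ is of the form $\psi\mapsto\langle e_\psi,f\rangle$. Taking narrow bumps with disjoint supports at the negative atoms of $\varepsilon\nu^*$, we find subspaces of any dimension on which $B$ is negative definite.

The operator $J-tB$ is $-1$ plus a compact operator, so it has finitely many positive eigenvalues. By the previous paragraph their number tends to infinity as $t\to\infty$. It is locally constant wherever $J-tB$ is invertible. Hence $1-tJB$ is singular for infinitely many $t>0$.

The right side of (13) is $\det(1-\sqrt{\pi/k_*}\,e^{-i\pi/4}z^{-1}JB)$. It tends to $1$ as $z\to\infty$, and it vanishes at $z=e^{-i\pi/4}\sqrt{\pi/k_*}\,/t$ for each such $t$. Hurwitz's theorem and $k=k_*-iR^{1/2}z$ complete the proof. ∎

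So in any neighbourhood of any real wave number, the number of zeros below the real axis tends to infinity as $R\to0$. Negative wave numbers follow by complex conjugation. None of these zeros can be a quantum level, since those are real.

Ref. [1] left open whether the leading zero might cross the real axis in other subspaces. For small disks it does not, in any one-dimensional class. It also follows that the periodic orbit series for $Z'/Z$, ordered by length, diverges at every real $k$. Indeed, convergence at one such point would imply convergence, and hence absence of zeros, in the whole lower half-plane.

## 5 Concluding remarks

Several questions lie outside the theorems above.

- The exponent $a$ is not optimized. We do not reach $\sigma\sim R$, where the corridors produce the branch cuts discussed in [1].
- The zeros of section 4 occur for $kR\ll1$, where diffraction governs the true spectrum [18]. We make no claim about $k\to\infty$ at fixed $R$, or about the spectral form factor.
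- We have not treated the two-dimensional representation of $C_{4v}$.

## Appendix

Write $\chi=\varepsilon\chi_0$, where $\chi_0(q)=e^{2\pi i\mathbf k\cdot q}$ and $\mathbf k$ is $0$ or $(\frac12,\frac12)$.

### A. Sums over primitive vectors near $s=0$

Let $f(x)=|x|^{-\beta}e^{-z|x|}e^{-im\psi(x)}$. By Möbius inversion,

$$
h_0^2\sum_{q\ \mathrm{primitive}}\chi_0(q)f(h_0q)=\sum_{d\ge1}\mu(d)\,h_0^2\sum_{q\ne0}\chi_0(dq)f(h_0dq).
$$

The $d$-th term is bounded by $Cd^{-2}$, uniformly in $m$. As $h_0\to0$ it tends to $\mu(d)d^{-2}\int f$ if $d\mathbf k\in\mathbb Z^2$, and to $0$ otherwise.

The sum of $\mu(d)d^{-2}$ is $6/\pi^2$ over all $d$, and $-\frac13\cdot6/\pi^2$ over even $d$. Also $\int f=2\pi\Gamma(2-\beta)z^{\beta-2}\delta_{m0}$. By (2), (3) and the duplication formula,

$$(R/2)^\beta\,\frac{12}\pi\,\Gamma(2-\beta)\,h_0^{\beta-2}=1/\bar K .$$

So $\hat\nu_{h_0z}(m)\to\bar\chi\,\bar K^{-1}z^{-1-\tau}\delta_{m0}$ boundedly in $m$. This implies convergence in norm.

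### B. Sums over primitive vectors near $s=ik_*$

Let $\beta=1/2$, $X=R^{-1/2}$ and $s=ik_*+z/X$, with $z$ in a compact subset of $\mathrm{Re}\,z>0$. Then $\hat\nu_s(m)=\varepsilon\,\Sigma(m)/(\sqrt2X)$, where

$$
\Sigma(m)=\sum_{d\ge1}\mu(d)\,d^{-1/2}\Sigma_d,\qquad
\Sigma_d=\sum_{q\ne0}\chi_0(dq)\,|q|^{-1/2}e^{-sd|q|}e^{-im\psi(q)} .
$$

Trivially $|\Sigma_d|\le C(X/d)^{3/2}$. So the terms with $d>D$ contribute $O(X^{3/2}/D)$. We treat three ranges of $m$.

**Large $m$: $|m|>X^{3/4}$.** Return to the sum over primitive $q$. Those with $|q|>X^{1.01}$ contribute less than any power of $1/X$. The directions of the others are separated by $cX^{-2.02}$, and the squared moduli of their coefficients sum to $O(X)$.

The large sieve [19] states that, for $\Delta$-separated angles,

$$\sum_{|m|\le M}\Big|\sum_qa_qe^{im\psi(q)}\Big|^2\le C(M+\Delta^{-1})\sum_q|a_q|^2 .$$

Summing over dyadic $M$, this range contributes $O(X^{-1}(1+X^{2.02-9/8}))=o(1)$ to $\|\nu_s\|^2$.

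**Intermediate $m$: $\log^5X<|m|\le X^{3/4}$.** Consider $q=(x,y)$ with $|y|\le|x|$; the other sector is symmetric. If $d|x|\ge C|m|$, the phase $-dk_*|q|-m\psi(q)+2\pi d\,\mathbf k\cdot q$ has second derivative in $y$ of exact order $d/|x|$.

Van der Corput's test [20, Thm 5.9] bounds an exponential sum of length $L\ge1$, with second derivative of order $\lambda$, by $C(L\lambda^{1/2}+\lambda^{-1/2})$. Here this is $C(d|x|)^{1/2}$. The remaining amplitude has supremum and variation in $y$ at most $C|x|^{-1/2}e^{-cd|x|/X}$.

We sum by parts in $y$, then sum over $x$, and bound the terms with $d|x|<C|m|$ trivially. This gives

$$d^{-1/2}|\Sigma_d|\le C\big(X/d+d^{-2}|m|^{3/2}\big).$$

With $D=X$ we get $|\Sigma(m)|\le C(X\log X+|m|^{3/2})$. This range contributes $O(\log^{-1/2}X+X^{-1/8})$ to $\|\nu_s\|^2$.

**Small $m$: $|m|\le\log^5X$.** Take $D=X^{2/3}$ and $d\le D$. Let $\phi(r)$ be smooth, equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge1$. With $k_n=2\pi|n|$, Poisson summation gives

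$$
\Sigma_d=2\pi(-i)^{|m|}\sum_{n\in\mathbb Z^2+d\mathbf k}e^{-im\psi(n)}\int_0^\infty\phi(r)\,r^{1/2}e^{-sdr}J_{|m|}(k_nr)\,dr .
$$

The term $n=0$ is $O(1)$, after two integrations by parts. In the others we use Hankel's expansion, for $t\ge1$:

$$
J_{|m|}(t)=\frac1{\sqrt{2\pi t}}\sum_\pm e^{\pm i(t-|m|\pi/2-\pi/4)}\Big(1\pm i\,\frac{4m^2-1}{8t}\Big)+O\big((1+|m|)^7t^{-5/2}\big).
$$

The error bound is the standard one for $t\ge m^2$ [21], and follows from $|J_{|m|}|\le1$ for smaller $t$. The remainder contributes $O((1+|m|)^7)$ to $\Sigma_d$.

Put $\zeta=sd\mp ik_n$, so that $|\zeta|\asymp|dk_*\mp k_n|+d/X$. The terms in $1/t$ involve

$$\int\phi(r)\,r^{-1}e^{-\zeta r}dr=O\big((1+|\zeta|)^{-2}\log X\big).$$

There are $O(j)$ vectors with $j\le k_n<j+1$, so these terms contribute $O((1+m^2)\log X)$.

The leading terms are $\sqrt{2\pi/k_n}\;\Phi(\zeta)/\zeta$ times a phase, where $\Phi(\zeta)=\int\phi'(r)e^{-\zeta r}dr$. We have $\Phi(\zeta)=O((1+|\zeta|)^{-2})$ and $\Phi(\zeta)=1+O(|\zeta|)$. For the upper sign the phase is $e^{-i\pi/4}e^{-im\psi(-n)}$. There are three cases.

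- The terms with $|dk_*\mp k_n|\ge1$, which include all those with the lower sign, sum to $O(d^{1/2})$.
- If $0<|dk_*-k_n|<1$, then $j=4Q^2|n|^2-4d^2Q'^2$ is a non-zero integer of size $O(d)$, and $|\zeta|\ge c|j|/d$. Each $j$ comes from $O(d^\epsilon)$ vectors. These terms sum to $O(d^{1/2+2\epsilon})$.
- If $k_n=dk_*$, then $|n|=dQ'/Q$ is rational. This is impossible on $\mathbb Z^2+(\frac12,\frac12)$, where $|n|^2$ is half an odd integer. On $\mathbb Z^2$ it forces $Q\,|\,d$, so $d$ is even. These resonant vectors are therefore exactly those in the definition of $\nu^*$, for either $\mathbf k$. For them $\zeta=dz/X$.

Multiply by $\mu(d)d^{-1/2}$ and sum over $d\le D$. The non-resonant terms and the errors give $O(X^{2/3+2\epsilon})$. In the resonant terms, replacing $\Phi$ by $1$ and extending the sum to all $d$ costs $O(X^{1/3+\epsilon})$. Including the discarded terms $d>D$, we obtain

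$$
\Sigma(m)=\sqrt{2\pi/k_*}\;e^{-i\pi/4}\,\frac Xz\,\hat\nu^*(m)+O(X^{5/6}).
$$

Since $\hat\nu^*$ is bounded, the three ranges together show that $\nu_s$ converges in norm to the measure in (13), uniformly in $z$.
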